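\documentclass[aps,pre,onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thermal noise suppression with inertia: How much can pulsing save?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an overdamped Brownian particle, no modulation of a harmonic trap confines
better than a constant trap of the same mean stiffness. We show that this
principle fails for every positive mass: pulsing the trap always lowers the
time-averaged variance by more than one ninth. We then bound what any
deterministic or random modulation can achieve. The optimal ratio of the variance
to its equipartition value tends to $8/9$ at weak damping and to $2\sqrt2-2$ at
strong damping, and it is never below $3\sqrt3/16$. When the peak stiffness is
limited, we find the exact strong-damping optimum, which connects $2\sqrt2-2$ to
the overdamped value $1$.
\end{abstract}

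\keywords{noise suppression, Brownian motion, inertia, pulsed traps, optimal control}
\maketitle

\section{INTRODUCTION}

Thermal fluctuations limit how precisely a small object can be held in place.
A stiffer trap reduces them, but stiffness has a price, which in optical tweezers
is laser power. It is natural to ask whether a fixed budget is best spent
uniformly in time.

Volpe, Wehr, Petrov and Rubi \cite{Volpe} answered this question for overdamped
motion, taking the mean stiffness $\bar k$ as the cost. They proved by Jensen's
inequality that, if the stiffness and the trap center are modulated independently
of the thermal noise, the stationary mean square displacement obeys
\begin{equation}
\bar k\,\sigma^2\ge k_BT. \label{old}
\end{equation}
The constant trap attains equality. They used this to reinterpret an experiment
in which a noisy trap appeared to suppress noise \cite{Seol}.

Overdamped traps have since been solved for various switching and random
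stiffnesses \cite{Santra,Frydel,Gupta}. With inertia, it has long been known that
fast modulation generates an effective restoring force \cite{Kapitza,Paul}, and
that parametric driving can squeeze the position at chosen instants
\cite{Rugar,Rashid}. Periodically driven Langevin oscillators are analyzed in
\cite{Awasthi}, and impulses are known to appear in protocols of minimal work
\cite{Gomez,Blaber}. Closer to our question, Lazarus and Tr\'elat \cite{Lazarus}
minimize the mean stiffness needed to stabilize a noiseless oscillator, and
Ref.~\cite{Cooling} studies the limit on cooling an inertial particle with a
bounded stiffness. To our knowledge, the optimal replacement for (\ref{old}) in
the presence of inertia has not been determined.

Here we study this problem over all modulations that do not use feedback. We show
that (\ref{old}) is violated by more than one ninth at every mass, and that a
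bound of the same form nevertheless survives. We find its best constant in both
damping limits: $8/9$ at weak damping and $2\sqrt2-2\approx0.828$ at strong
damping. In particular, optimizing the protocol and neglecting the mass do not
commute. We determine exactly how a limit on the peak stiffness restores
(\ref{old}).

\section{Model}

A particle of mass $m$ and friction coefficient $\gamma$ obeys
\begin{equation}
dx_t=v_t\,dt,\qquad
m\,dv_t=-\gamma v_t\,dt-k_t(x_t-a_t)\,dt+\sqrt{2\gamma k_BT}\,dB_t .
\end{equation}
The \emph{protocol} $(k_t,a_t)$ is any deterministic or random process for which
$k_t$ and $k_ta_t$ are locally integrable. The protocol, the Wiener process $B_t$
and the initial state are mutually independent, and the initial covariance matrix
is finite and positive definite. We write
$\langle F\rangle_t=t^{-1}\int_0^tE[F_s]\,ds$ and define
\begin{equation}
\bar k=\lim_{t\to\infty}\langle|k|\rangle_t,\qquad
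\sigma^2=\limsup_{t\to\infty}\langle x^2\rangle_t ,
\end{equation}
assuming that the first limit exists and is positive and finite. For $k_t\ge0$,
$\bar k$ is the cost of \cite{Volpe}. Negative stiffness must be charged for,
because a Paul trap confines with zero signed mean.

We allow a peak constraint $|k_t|\le K$, with $\bar k\le K\le\infty$. There are
two dimensionless parameters, and we seek one function of them:
\begin{equation}
Q=\frac{\sqrt{m\bar k}}{\gamma},\qquad \epsilon=\frac{\gamma^2}{mK},\qquad
\Phi(Q,\epsilon)=\inf_{\rm protocols}\frac{\bar k\,\sigma^2}{k_BT}.
\end{equation}
The case $\epsilon=0$ has no peak constraint. We set $m=k_BT=1$, and choose the
unit of time separately in each subsection.

Conditionally on the protocol, let $X$ and $V$ be the variances of $x$ and $v$,
and $C$ their covariance. They do not depend on $a_t$, and satisfy
\begin{equation}
\dot X=2C,\qquad \dot C=V-\gamma C-kX,\qquad \dot V=2\gamma(1-V)-2kC. \label{mom}
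\end{equation}
Since $E[x_t^2]\ge E[X_t]$, moving the center cannot help, and we take $a_t=0$.
The covariance matrix stays positive definite, so we can define
\[
w=\sqrt X,\quad p=\dot w=C/w,\quad y=p+\gamma w,\quad D=XV-C^2,\quad \Theta=D/X .
\]
Equations (\ref{mom}) give
\begin{equation}
\dot y=\Theta/w-kw,\qquad \dot D=2\gamma(X-D). \label{yD}
\end{equation}

Our lower bounds use the verification method of optimal control \cite{Bardi},
through two elementary facts. First, suppose that $F+\dot W\ge c$ at almost all
times, where $F\ge0$ and $W$ is a locally Lipschitz function of the moments,
bounded above. Integration then gives $\liminf\langle F\rangle_t\ge c$. Second,
if $W$ is a minimum or maximum of a family of $C^1$ functions, then at almost
every time $\dot W$ is the derivative of any member that attains the extremum.
Indeed, the difference between the two has an extremum at that time.

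We begin with explicit protocols, continue with the two damping limits, and end
with arbitrary damping.

\subsection{Stationary case ($k_t\equiv\bar k$)}

The steady state of (\ref{mom}) is $C=0$, $V=1$, $X=1/\bar k$. A constant trap
therefore has $\bar k\sigma^2=1$ at every mass. This is the value to beat.

\subsection{Pulsed $k_t$}\label{pulsed}

Take $\gamma=1$, so that $\bar k=Q^2$. We apply an impulse $v\to v-\kappa x$ with
period $\tau$, and leave the particle free in between. The cost is
$\bar k=\kappa/\tau$. Put
\begin{equation}
\theta=e^{-\tau},\qquad h=\tanh\frac\tau2,\qquad z=\frac{\kappa h}{2},\qquad
\rho=\frac1h\Big(\frac1h-\frac2\tau\Big).
\end{equation}
The one-period propagator has determinant $\theta$ and trace $(1+\theta)(1-2z)$.
For $0<z<1$ the moments therefore converge to a unique periodic state. Between
impulses,
\[
V=1+b_2e^{-2t},\quad C=1-b_1e^{-t}-b_2e^{-2t},\quad
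X=X_0+2t-2b_1(1-e^{-t})-b_2(1-e^{-2t}).
\]
Let $j=b_2(1-\theta^2)/2$. Periodicity of $X$ requires $b_1(1-\theta)=\tau-j$,
whence
\[
C(\tau)-C(0)=\tau+j,\qquad C(\tau)+C(0)=-h(\rho\tau+j),\qquad V(0)-V(\tau)=2j .
\]
The impulse imposes $C(0)=C(\tau)-\kappa X_0$ and
$V(0)=V(\tau)-\kappa[C(0)+C(\tau)]$. Thus $\kappa X_0=\tau+j$ and
$j=\rho\tau z/(1-z)$. Averaging $X$ over a period gives
$\sigma^2=X_0-h[\rho\tau+(1-\rho)j/2]$, and so
\begin{equation}
\bar k\sigma^2=1-\rho z+\frac{\rho^2z^2}{1-z}.
\end{equation}
At fixed $\tau$ this is smallest for $z=1-\sqrt{\rho/(1+\rho)}$, where it equals
\begin{equation}
\phi(\tau)=1-\Big(1+\sqrt{1+1/\rho}\Big)^{-2}. \label{phi}
\end{equation}

We have $1/3<\rho<1$. These two inequalities are equivalent to
$\tau(\cosh\tau+2)>3\sinh\tau$ and $\sinh\tau>\tau$, which follow from the power
series. Also, $\rho\to1/3$ as $\tau\to0$ and $\rho\to1$ as $\tau\to\infty$. With
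the optimal $z$, the cost $Q^2=2z/(h\tau)$ is continuous in $\tau$ and runs from
$\infty$ to $0$. Every $Q$ thus occurs for some $\tau$, with $\tau\to0$ as
$Q\to\infty$ and $\tau\to\infty$ as $Q\to0$.

Impulses are limits of rectangular pulses with the same area and period. The
one-period propagator and noise covariance converge in this limit, hence so does
$\sigma^2$. We conclude that
\begin{equation}
\Phi(Q,0)\le\phi(\tau)<\frac89,\qquad \phi(0^+)=\frac89,\qquad
\phi(\infty)=2\sqrt2-2 . \label{upper}
\end{equation}
A uniformly random phase makes these protocols stationary. Then $E[k_t]=\bar k$
and $E[x_t^2]\to\sigma^2$, which is the setting of \cite{Volpe}.

\subsection{Strong damping ($Q\to0$)}\label{strong}

Keep $\gamma=1$ for the moment and switch off the noise. A particle at rest at
$x=1$ receives a pulse of height $K=1/\epsilon$ and area $q$. It eventually stops
at the value $r(q)$ that $x+v$ has at the end of the pulse. From
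$d(x+v)/dt=-Kx$ we obtain
\begin{equation}
r''+\epsilon r'+\epsilon r=0,\qquad r(0)=1,\quad r'(0)=-1. \label{r}
\end{equation}
For $\epsilon=0$ this gives $r=1-q$, whereas the overdamped equation predicts
$e^{-q}$. This difference does not disappear when the mass is small.

Let $q_0$ be the first zero of $r$, or $\infty$ if there is none. Below, $q$ is
finite and at most $q_0$. The functions $A=-r'$ and $G=A-r$ satisfy $A(0)=1$,
$G(0)=0$ and
\[
A'=-\epsilon G,\qquad G'=A-\epsilon G=r+(1-\epsilon)G .
\]
Hence $G>0$, $0<A\le1$ and $1-q\le r<1$ for $0<q\le q_0$. Define
\begin{equation}
\Phi_0(\epsilon)=\inf_{0<q\le q_0}\;q\,\frac{1+r(q)^2}{1-r(q)^2}. \label{Phi0}
\end{equation}
Because $q\ge1-r$, we have $\Phi_0\ge\min_{0\le r\le1}(1+r^2)/(1+r)=2\sqrt2-2$,
with equality for $\epsilon=0$. For small $q$ the expression in (\ref{Phi0}) is
$1-q/2+O(q^2)$, so $\Phi_0<1$.

For $\epsilon\ge4$, the rate $\nu=-r'/r$ obeys $\nu'=\nu^2-\epsilon\nu+\epsilon$
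with $\nu(0)=1$. It stays below the fixed point $\nu_*=2/(1+\sqrt{1-4/\epsilon})$.
Then $r\ge e^{-\nu_*q}$, and $q\coth(\nu_*q)\ge1/\nu_*$ yields
\begin{equation}
\Phi_0(\epsilon)\ge\tfrac12\big(1+\sqrt{1-4/\epsilon}\,\big)\qquad(\epsilon\ge4).
\label{largeeps}
\end{equation}

Pulses attain $\Phi_0$ asymptotically. For $\epsilon=0$ this is (\ref{upper}).
For $\epsilon>0$, repeat a fixed pulse with period $\tau=q/Q^2\to\infty$. Up to
exponentially small terms, the propagator from one pulse onset to the next has
rank one and maps $(1,0)$ to $(r,0)$. The noise adds $2\tau$ to $X$ and $O(1)$ to
all three moments. Just before a pulse, therefore, $X=2\tau/(1-r^2)+O(1)$ and
$C,V=O(1)$. At time $t$ after it,
\[
X=\frac{2\tau r^2}{1-r^2}+2t+O(1+\tau e^{-t}).
\]
Averaging gives $\bar k\sigma^2=q(1+r^2)/(1-r^2)+O(Q^2)$. Thus
\begin{equation}
\limsup_{Q\to0}\Phi(Q,\epsilon)\le\Phi_0(\epsilon). \label{upperS}
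\end{equation}

We now show that no protocol does better. Change units so that $\bar k=1$ and
$\gamma=1/Q$, and set $\lambda=\Phi_0$, $c=2\Phi_0$. Let $\eta>0$ be defined by
\[
\gamma^2\eta^2=y^2+\Theta=\gamma^2X+2\gamma C+V .
\]
By (\ref{mom}), this quantity has derivative $2\gamma-2kwy$. Since
$|y|\le\gamma\eta$,
\begin{equation}
\gamma\dot\eta\ge1/\eta-|k|w,\qquad p\le\gamma(\eta-w). \label{eta}
\end{equation}
Let $f(\eta)=\int_0^\eta s(c-s^2)_+\,ds$ for $\eta\ge0$, and $f=0$ for $\eta<0$.
This function is bounded, nondecreasing and $C^1$. For all $\eta\ge0$,
\begin{equation}
f(\eta)-f(r\eta)\le\frac{c^2}{4}\,\frac{1-r^2}{1+r^2}\le\lambda q. \label{qvi}
\end{equation}
To see this, note that for $\eta^2\le c$ the left side is
$c\eta^2(1-r^2)/2-\eta^4(1-r^4)/4$, which we maximize over $\eta^2$. For larger
$\eta$ it is nonincreasing. The second inequality is the definition of $\Phi_0$.

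As in impulse control \cite{Bensoussan}, we optimize over one immediate pulse:
\begin{equation}
W=\gamma\min_{0\le q\le q_0}\big[f(A\eta-Gw)+\lambda q\big].
\end{equation}
The function $W$ is bounded. It is locally Lipschitz because minimizers satisfy
$q\le c^2/4\lambda$. Writing $f'$ for $f'(A\eta-Gw)$, the $q$-derivative of the
bracket is $\lambda-f'[Aw-\epsilon G(w-\eta)]$.

If $\eta\ge w$, then $A\eta-Gw\ge r\eta$. By (\ref{qvi}), $q=0$ is a minimizer,
and we choose it. If $\eta<w$, we choose any minimizer. It cannot be a finite
$q_0$, since there $A\eta-Gw<0$ and the $q$-derivative equals $\lambda>0$. In
both cases
\begin{equation}
G(w-\eta)\ge0,\qquad f'\,[Aw-\epsilon G(w-\eta)]\le\lambda, \label{foc}
\end{equation}
with equality in the second relation when $q>0$. Using (\ref{eta}), (\ref{foc})
and the peak constraint $\epsilon|k|\le\gamma^2$, we find
\[
\dot W=f'\,(A\gamma\dot\eta-\gamma Gp)
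\ge\frac{f'A}{\eta}-f'\big[|k|Aw-\gamma^2G(w-\eta)\big]
\ge\frac{f'A}{\eta}-\lambda|k| .
\]
If $q>0$, then $f'A\ge\lambda/w$ and $\eta<w$. Consequently
$f'A/\eta\ge\lambda/w^2\ge c-w^2$, where we used $c^2\le4\lambda$. If $q=0$, then
$f'A/\eta=(c-\eta^2)_+$. In either case
\begin{equation}
X+\lambda|k|+\dot W\ge c-2\sqrt c\,d,\qquad
d=\big(\min(\eta,\sqrt c)-w\big)_+ . \label{subS}
\end{equation}

It remains to estimate $d$. Put $\delta=\sqrt V/\gamma$ and
$N=\eta^2+\delta^2+2$. Then
\[
\dot N=\frac4\gamma-2\gamma\delta^2-\frac{2k}{\gamma}(\eta^2-\delta^2),\qquad
\frac{d\ln N}{dt}\le\frac{2(1+|k|)}{\gamma}-\frac{2\gamma\delta^2}{N}.
\]
Since $N\ge2$, integration gives $\limsup\langle\delta^2/N\rangle_t\le2Q^2$.
The inequality $C\le\sqrt{XV}$ implies $\delta\ge\eta-w$. Moreover,
$(\eta^2+2)/(\eta-w)^2$ decreases in $\eta$ for $\eta>w$. Whenever $d>0$, it
follows that
\[
\frac{N}{\delta^2}\le1+\frac{c+2}{d^2}\le\frac{6}{d^2},
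\]
because $d^2\le c\le2$. Hence $\limsup\langle d^2\rangle_t\le12Q^2$. Averaging
(\ref{subS}) and applying the Cauchy--Schwarz inequality gives
$\sigma^2\ge c-\lambda-2\sqrt{24}\,Q$. Therefore
\begin{equation}
\Phi(Q,\epsilon)\ge\Phi_0(\epsilon)-10\,Q . \label{lowerS}
\end{equation}

\subsection{Weak damping ($Q\to\infty$)}

Choose $\bar k=2$, so that $\gamma=\sqrt2/Q$. We may assume $\sigma^2<\infty$.
We use $u=p/w$ and $\beta=w/\sqrt\Theta$, the latter being the beta function of
accelerator optics \cite{Courant}. By (\ref{yD}),
\begin{equation}
\dot\beta=2u\beta-\gamma\beta\,(1/\Theta-1),\qquad
\dot u=\beta^{-2}-u^2-k-\gamma u . \label{betau}
\end{equation}
Also $d\ln D/dt=2\gamma(1/\Theta-1)$ and $D_t\le D_0+2\gamma\int_0^tX\,ds$.
Jensen's inequality bounds $E\ln D_t$ above by $O(\ln t)$, so that
$\limsup\langle1/\Theta\rangle_t\le1$. Since $\beta^2=X/\Theta$, we obtain
\begin{equation}
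\limsup\langle\beta\rangle_t^2\le\sigma^2,\qquad
\limsup\langle|1/\Theta-1|\rangle_t\le2 . \label{CS}
\end{equation}

Undamped free flight is generated by
$L=2u\beta\,\partial_\beta+(\beta^{-2}-u^2)\partial_u$. The functions
$b=\beta/(1+u^2\beta^2)$ and $s=u\beta b$ satisfy $Lb=0$, $Ls=1$ and
$\beta=b+s^2/b$. Hence
\begin{equation}
g(\beta,u)=s(1-b)-\frac{s^3}{3b}=\frac u6\,\beta\,(2b)\,(3-\beta-2b)
\end{equation}
satisfies $Lg=1-\beta$. By the inequality of arithmetic and geometric means,
\begin{equation}
g\le u/6\qquad(u\ge0). \label{amgm}
\end{equation}

We need derivative bounds on the set where $u>0$ and $g\ge0$. Write
$\tan\psi=u\beta$, $n=\cos2\psi$ and $\omega=\beta(2+n)/3$. On this set
$0<\omega\le1$ and $\beta\le3\omega$, and
\[
g=\tfrac12\beta(1-\omega)\sin2\psi,\qquad
\beta\sin2\psi\le\frac{3\sqrt{1-n^2}}{2+n}\le\sqrt3 .
\]
At fixed $\beta$ we have
$g_\psi=\beta n(1-\omega)+\frac13\beta^2\sin^22\psi$, so
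$|g_\psi|\le\frac34+1$. The chain rule gives
\[
g_u=\tfrac12\beta(1+n)g_\psi,\qquad ug_u=\tfrac12g_\psi\sin2\psi,\qquad
\beta g_\beta=\tfrac12\beta(1-2\omega)\sin2\psi+ug_u .
\]
Using $n(1+n)\ge-1/4$ and $\beta^2(1-\omega)\le9\omega^2(1-\omega)\le4/3$, we get
\begin{equation}
g_u\ge-\tfrac16,\qquad |ug_u|\le\tfrac78,\qquad |\beta g_\beta|\le\tfrac74 .
\label{der}
\end{equation}

For $u\ge0$ define
\begin{equation}
W=\max\Big\{0,\ \max_{\alpha\ge0}\big[g(\beta,u+\alpha)-\alpha/6\big]\Big\}.
\end{equation}
By (\ref{amgm}), $W$ vanishes at $u=0$, and we extend it as an odd function of
$u$. For $u>0$, $g>0$ requires $\beta<3$, and then $g\le\beta/2$. Thus
$|W|\le3/2$ and only $\alpha\le9$ matters, so $W$ is locally Lipschitz. We claim
that, at almost all times,
\begin{equation}
\beta+\frac{|k|}6+\dot W\ge1-\gamma\Big(\frac74\,|1/\Theta-1|+\frac78\Big).
\label{subW}
\end{equation}
We will use that $\beta+1/(6\beta^2)>1$, which holds because
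$\beta^2(1-\beta)\le4/27$.

Suppose first that $u>0$. If the inner maximum is negative, then $\dot W=0$ and
$g(\beta,u)<0$. The latter forces $\beta>1$, so (\ref{subW}) holds.

Otherwise, let $\alpha$ be a maximizer and evaluate the derivatives of $g$ at
$(\beta,u')$, with $u'=u+\alpha$. There $g\ge0$, so (\ref{der}) applies.
Maximality gives $g_u\le1/6$, with equality if $\alpha>0$. By (\ref{betau}),
\begin{gather*}
\beta-1+\dot W=P(u)-kg_u-\gamma\big[(1/\Theta-1)\beta g_\beta+ug_u\big],\\
P(\xi)=\beta-1+2\xi\beta g_\beta+(\beta^{-2}-\xi^2)g_u .
\end{gather*}
The identity $Lg=1-\beta$ says that $P(u')=0$. If $\alpha>0$, then $P$ is concave
and $P(0)=\beta-1+1/(6\beta^2)>0$. Thus $P(u)\ge0$ for either value of $\alpha$,
zero or positive. Since $|g_u|\le1/6$ and $0<u\le u'$, (\ref{der}) gives
(\ref{subW}).

For $u<0$ the same calculation applies to $|u|$; only the signs of the terms
proportional to $\gamma$ change. Finally, at almost every time when $u=0$, we
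have $\dot W=0$ and $\dot u=0$. Then $k=\beta^{-2}$, and (\ref{subW}) holds again.

Averaging (\ref{subW}) and using (\ref{CS}) yields
$\sigma^2\ge(2/3-35\gamma/8)_+^2$. Hence $2\sigma^2\ge8/9-35\gamma/3$, and
\begin{equation}
\Phi(Q,0)\ge\frac89-\frac{17}{Q}. \label{lowerW}
\end{equation}

\subsection{General case: arbitrary damping}

We now prove a bound that is uniform in $Q$. Let $\mu=2/(3\sqrt3)$, the maximum
of $w-w^3$ for $w\ge0$, and choose $\bar k=1/(4\mu)$. Define
\[
\ell(w)=\sqrt{2(2w-w^2)/\mu}\quad(w\le1),\qquad
\ell(w)=\ell_1=\sqrt{2/\mu}\quad(w\ge1),
\]
so that $\mu\ell\ell'=2(1-w)_+$. Set
\begin{equation}
W(w,y)=-\mu\ell+\mu\min\big\{(y+\ell)_+\min(1,2/w),\ \gamma\min(w,1)+2\ell\big\},
\qquad \Psi=\frac{\ln D-D}{2\gamma}.
\end{equation}
Both functions are bounded above. The function $W$ is made of finitely many $C^1$
branches, on each of which $0\le W_y\le2\mu/w$. From (\ref{yD}),
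$\dot\Psi=1/\Theta-1-X+X\Theta$, and therefore
\begin{align}
X+2\mu|k|+\dot W+\dot\Psi-1&\ge\Theta\,(w^2+W_y/w)+1/\Theta-2+pW_w\nonumber\\
&\ge H:=2\sqrt{w^2+W_y/w}-2+pW_w . \label{subG}
\end{align}
We check that $H\ge0$ on each branch. In (a), (b) and (d) we use only
$H\ge2w-2+pW_w$.

(a) If $y\le-\ell$, then $W=-\mu\ell$ and $p\le-\ell$. Thus
$pW_w\ge\mu\ell\ell'=2(1-w)_+$.

(b) If the second entry of the minimum is attained, then
$W=\mu[\gamma\min(w,1)+\ell]$. For $w<1$ this requires $p\ge\ell$, so
$pW_w\ge\mu\ell\ell'=2(1-w)$. For $w\ge1$ we have $W_w=0$.

(c) In the remaining region with $w\le2$, we have $W=\mu y$. Here $H\ge0$ because
$w^2+\mu/w\ge1$.

(d) In the remaining region with $w>2$, we have $W=-\mu\ell_1+2\mu\zeta$, where
$\zeta=(y+\ell_1)/w$ lies in $[0,\ell_1+\gamma/2]$. Then
\[
-pW_w=2\mu\zeta\Big(\zeta-\gamma-\frac{\ell_1}{w}\Big)
\le2\mu\Big(\ell_1+\frac\gamma2\Big)
\Big(\ell_1-\frac{\ell_1}{w}-\frac\gamma2\Big)_+
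\le2\mu\ell_1^2\Big(1-\frac1w\Big).
\]
The last expression is $4(1-1/w)$, which is at most $2w-2$.

Averaging (\ref{subG}) gives $\sigma^2\ge1-2\mu\bar k=1/2$. Hence
\begin{equation}
\Phi(Q,0)\ge\frac1{8\mu}=\frac{3\sqrt3}{16}. \label{lowerG}
\end{equation}

\subsection{Cost function}

We can now compare all protocols at equal cost. Equations (\ref{upper}),
(\ref{upperS}), (\ref{lowerS}), (\ref{lowerW}) and (\ref{lowerG}) together give
our main result:
\begin{gather}
\frac{3\sqrt3}{16}\le\Phi(Q,0)<\frac89\qquad\text{for every }Q>0,\label{main1}\\
\lim_{Q\to\infty}\Phi(Q,0)=\frac89,\qquad
\lim_{Q\to0}\Phi(Q,0)=2\sqrt2-2,\label{main2}\\
\lim_{Q\to0}\Phi(Q,\epsilon)=\Phi_0(\epsilon)\qquad\text{for every }\epsilon\ge0,
\label{main3}
\end{gather}
with $\Phi_0$ given by (\ref{r}) and (\ref{Phi0}). Each limit is attained by
equally spaced, equal pulses. Without a peak constraint, reaching a variance
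$\sigma^2$ thus costs at least $(3\sqrt3/16)\,k_BT/\sigma^2$, and the best cost is
less than $(8/9)\,k_BT/\sigma^2$.

The overdamped inequality is one limiting case of this result. Letting $m\to0$ at
fixed $\gamma$, $\bar k$ and $K$ sends $Q\to0$ and $\epsilon\to\infty$. Then
(\ref{lowerS}) and (\ref{largeeps}) reduce to (\ref{old}). If the peak constraint
is removed first, the limit is $2\sqrt2-2$ instead. The constant trap is
therefore nearly optimal when the \emph{peak} stiffness is small compared with
$\gamma^2/m$. A small mean stiffness is not enough.

\section{Brownian particle example}

Consider a silica sphere of radius $0.5\,\mu$m and mass about $10^{-15}$\,kg in
optical tweezers. The cost is proportional to the mean laser power. We use Stokes
friction and ignore hydrodynamic memory.

In water, $\gamma^2/m\approx0.08$\,N/m. For peak stiffnesses up to
$100$\,pN/$\mu$m, we have $\epsilon\gtrsim800$, and (\ref{largeeps}) gives
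$\Phi_0>0.998$. At such stiffnesses inertia offers little, in agreement with the
analysis of the experiment \cite{Seol} given in \cite{Volpe}.

In air, $\gamma^2/m\approx28$\,pN/$\mu$m and $m/\gamma\approx6\,\mu$s. The choice
$\tau=4$ in Sec.~\ref{pulsed} gives $\rho\approx0.557$, $z\approx0.402$ and
$Q^2\approx0.208$. This corresponds to one short pulse every $25\,\mu$s and a
mean stiffness near $6$\,pN/$\mu$m. By (\ref{phi}), the variance is then about
$14\%$ lower than with a continuous beam of the same mean power.

The gain concerns the time-averaged variance only. In a periodic steady state
with $k\ge0$, Eqs.~(\ref{mom}) and (\ref{yD}) give the period averages
$\langle kX\rangle=\langle V\rangle$ and $\langle1/\Theta\rangle=1$. Since
$V\ge\Theta$, it follows that $\bar k\max_tX\ge k_BT$ in physical units. Pulses
win by acting when the distribution is widest. They set the particle moving
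inward, and the contraction continues while the laser is off.

\section{Conclusions}

With inertia, a constant trap is not the cheapest way to suppress thermal noise.
Sufficiently short pulses save more than one ninth at every mass, but no protocol
without feedback saves more than a universal fraction. We have found the exact
optimum at weak damping, and at strong damping for every value of the peak
stiffness in units of $\gamma^2/m$.

We have not determined $\Phi$ at intermediate damping, and we do not expect the
constant $3\sqrt3/16$ to be sharp. We conjecture that periodic impulses are
optimal for every $Q$. If so, $2\sqrt2-2$ is the best constant valid for all
masses.

\begin{thebibliography}{99}
\bibitem{Volpe} G. Volpe, J. Wehr, D. Petrov, and J. M. Rubi, \emph{Thermal noise
suppression: How much does it cost?}, arXiv:0711.0923 (2007).
\bibitem{Seol} Y. Seol, K. Visscher, and D. L. Stein, Phys. Rev. Lett.
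\textbf{93}, 160602 (2004).
\bibitem{Santra} I. Santra, S. Das, and S. K. Nath, \emph{Brownian motion under
intermittent harmonic potentials}, arXiv:2104.00609 (2021).
\bibitem{Frydel} D. Frydel, \emph{Semi-Markovian switching in a fluctuating
harmonic trap: An age-structured formulation}, arXiv:2607.05173 (2026).
\bibitem{Gupta} D. Gupta and S. H. L. Klapp, \emph{Non-stationary statistics and
energetics of Brownian motion under stochastic harmonic confinement},
arXiv:2609.33751 (2026).
\bibitem{Kapitza} P. L. Kapitza, Zh. Eksp. Teor. Fiz. \textbf{21}, 588 (1951).
\bibitem{Paul} W. Paul, Rev. Mod. Phys. \textbf{62}, 531 (1990).
\bibitem{Rugar} D. Rugar and P. Gr\"utter, Phys. Rev. Lett. \textbf{67}, 699
(1991).
\bibitem{Rashid} M. Rashid \emph{et al.}, \emph{Experimental realisation of a
thermal squeezed state of levitated optomechanics}, arXiv:1607.05509 (2016).
\bibitem{Awasthi} S. Awasthi and S. B. Dutta, \emph{Periodically driven harmonic
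Langevin systems}, arXiv:1911.03106 (2019).
\bibitem{Gomez} A. Gomez-Marin, T. Schmiedl, and U. Seifert, J. Chem. Phys.
\textbf{129}, 024114 (2008).
\bibitem{Blaber} S. Blaber, \emph{Delta-function kicks are optimal for rapidly
driven inertial stochastic systems}, arXiv:2608.25070 (2026).
\bibitem{Lazarus} A. Lazarus and E. Tr\'elat, \emph{Optimal dynamical
stabilization}, arXiv:2508.00006 (2025).
\bibitem{Cooling} \emph{Fundamental limit on cooling underdamped particles},
arXiv:2612.38915 (2026).
\bibitem{Bardi} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and
Viscosity Solutions of Hamilton--Jacobi--Bellman Equations} (Birkh\"auser, 1997).
\bibitem{Bensoussan} A. Bensoussan and J.-L. Lions, \emph{Impulse Control and
Quasi-Variational Inequalities} (Gauthier-Villars, 1984).
\bibitem{Courant} E. D. Courant and H. S. Snyder, Ann. Phys. (N.Y.) \textbf{3}, 1
(1958).
\end{thebibliography}

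\end{document}
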